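# Sharp Error and Sample Size Bounds for Normal Tests with Arbitrary Alternatives

Claude

*Autonomous unpublished manuscript*

## Abstract

Closed-form design formulas are available when a normal mean is tested against a single alternative value. Many studies instead involve multivariate, sparse or order-constrained alternatives, whose error probabilities and sample sizes are usually computed case by case. Here we show that the simple formulas give sharp bounds for all such problems with known covariance. First, we determine exactly which combinations of threshold, type I error and power a Bayes factor for a point null can have, over all priors and in every dimension. Second, we prove that making the error requirements stricter never increases the minimax sample size by a larger factor than it does for the one-sided $z$-test, whatever the set of alternatives. For arbitrary composite nulls we obtain a slightly weaker bound, which is sharp as the target error rates tend to zero. For example, a Bayes factor threshold of 10 with 80% power implies a type I error below 1.1%. Lowering the level of a point null test from 5% to 0.5% at 80% power costs at most 89% more observations.

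*Keywords:* Bayes factor, Ehrhard inequality, minimax testing, misleading evidence, study design

## 1 Introduction

Planning a study means trading error rates against sample size. Consider a one-sided test of a normal mean with unit variance. Detecting an effect $\Delta$ at level $\alpha$ with power $1-\beta$ requires

$$n=\frac{(z_\alpha+z_\beta)^2}{\Delta^2}\tag{1}$$

observations, where $z_p=\Phi^{-1}(1-p)$, and $\Phi$ and $\phi$ denote the standard normal distribution function and density. The effect cancels when two choices of $(\alpha,\beta)$ are compared. Statements about the cost of a stricter standard rest on this cancellation, for instance the estimate of Benjamin et al. (2018) that moving from $\alpha=0.05$ to $\alpha=0.005$ requires about 70% more observations.

For a general set of alternatives there is no such formula. The dependence on the error rates has been worked out for particular classes (Baraud, 2002; Ingster and Suslina, 2003; see Diakonikolas et al., 2018, for discrete data). The standard general device is to repeat a test and take a majority vote, which wastes a constant factor and only allows whole multiples of the sample size. Nagda and Wein (2026) use reverse hypercontractivity to strengthen tests in additive Gaussian models, without aiming for sharp constants.

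A related gap exists for Bayes factors. If a Bayes factor of at least $k$ counts as evidence against the null, then $\alpha\le(1-\beta)/k$ for every prior (Wald, 1947; see also Kerridge, 1963, and Bayarri et al., 2016). For a point alternative in the normal model and $k\ge1$, Royall (2000) obtained the much smaller bound $\Phi(-\sqrt{2\log k})$. An inequality of Gozlan et al. (2017) for log-convex functions extends it to all priors. That bound takes no account of the power for which the study was planned.

Our aim is to find the best possible bounds in both problems. Table 1 summarizes the answers. For a point null they are exact. For a general composite null, a small gap remains at fixed error rates.

**Table 1:** Overview of results. The prior, the sets of parameters and the dimension are arbitrary.

| Question | Null hypothesis | Answer | Sharpness |
|---|---|---|---|
| Possible $(k,\alpha,\beta)$ for a Bayes factor | Point | Equation (4) | Exact |
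| Cost of stricter error rates | Point | Equation (8) | Exact |
| Cost of stricter error rates | Any set | Equation (9) | As target errors tend to zero |

Section 2 introduces the model. Section 3 characterizes the error probabilities of Bayes factors, and Section 4 derives the consequences for sample sizes. Section 5 gives numerical examples, Section 6 treats composite nulls and infinite-dimensional parameters, and Section 7 discusses limitations. Proofs are in the appendices.

## 2 Model and Bayes factor

Suppose that a study of size $n>0$ yields a $d$-dimensional normal estimate with mean $\theta$ and covariance $\Sigma/n$, where $\Sigma$ is known and positive definite. After an affine change of coordinates, the null hypothesis is $H_0\colon\theta=0$ and we observe

$$X\mid\theta\sim\mathrm N_d(\sqrt n\,\theta,\,I).$$

Under $H_1$, let $\theta$ have any prior distribution $\pi$ other than the point mass at zero. The Bayes factor in favor of $H_1$ is

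$$\mathrm{BF}_{10}=\int\exp\left(\sqrt n\,\langle\theta,X\rangle-\frac n2\|\theta\|^2\right)\pi(\mathrm d\theta).\tag{2}$$

For a threshold $k>0$, its error probabilities are

$$\alpha=\Pr(\mathrm{BF}_{10}\ge k\mid H_0),\qquad \beta=\Pr(\mathrm{BF}_{10}<k\mid H_1),$$

where the second probability is averaged over $\pi$. In any statistical model they satisfy Wald's inequalities

$$\frac{\beta}{1-\alpha}\le k\le\frac{1-\beta}{\alpha}.\tag{3}$$

## 3 Error probabilities of the Bayes factor

In the normal model, the left inequality in (3) cannot be improved, but the right one can.

**Result 1.** *Fix $d$ and $n$, and let $k>0$ and $\alpha,\beta\in(0,1)$. There is a prior whose Bayes factor has error probabilities $\alpha$ and $\beta$ at threshold $k$ if and only if*

$$\alpha+\beta<1\qquad\text{and}\qquad\frac{\beta}{1-\alpha}<k\le\frac{\phi(z_\beta)}{\phi(z_\alpha)}.\tag{4}$$

*Every point prior attains the upper bound.*

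The proof is in Appendix B. It shows that priors on two points, one of them the null value, already produce all possible combinations.

For $k\ge1$, the upper bound gives $z_\alpha^2\ge z_\beta^2+2\log k\ge z_\beta^2$. Since $z_\alpha+z_\beta>0$, it follows that $z_\alpha$ is positive, and therefore

$$\alpha\le\Phi\left(-\sqrt{z_\beta^2+2\log k}\right).\tag{5}$$

Dropping $z_\beta^2$ recovers the bound of Royall (2000) and Gozlan et al. (2017). For $\beta\le1/2$, the right side of (5) decreases as the power increases. It therefore suffices to know that the power is *at least* $1-\beta$. This is the case, for example, if the power is at least $1-\beta$ at every parameter in the support of the prior.

Result 1 also constrains how the two errors trade off. For a point prior, the sum $z_\alpha+z_\beta$ does not depend on the threshold. For other priors it can change in only one direction.

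**Result 2.** *For every prior, $z_\alpha+z_\beta$ is a non-decreasing function of $k$ on the range where $0<\alpha<1$.*

On the probit scale, lowering the type I error thus never costs more power than it does in the one-sided $z$-test. See Appendix B for the proof.

## 4 Sample size determination

### 4.1 A lower bound for Bayes factor designs

Let $k\ge1$ and $\beta\le1/2$. Suppose that the prior is supported within distance $\Delta$ of the null, and that the Bayes factor has power at least $1-\beta$. Then some $\theta$ with $\|\theta\|\le\Delta$ has power at least $1-\beta$. The Neyman–Pearson lemma gives $\sqrt n\,\Delta\ge z_\alpha+z_\beta$, and (5) yields

$$n\ge\frac{\left(z_\beta+\sqrt{z_\beta^2+2\log k}\right)^2}{\Delta^2}.\tag{6}$$

The right side is the sample size of Strug et al. (2007) for a point alternative at distance $\Delta$. Their formula is therefore the minimum over all such priors.

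### 4.2 The cost of stricter error rates

We now replace the prior by a non-empty set $\Theta_1$ of alternatives and allow any test, possibly randomized. Call $(\alpha,\beta)$ *attainable* with sample size $n$ if some test has

$$\Pr(\text{reject}\mid\theta=0)\le\alpha\qquad\text{and}\qquad\Pr(\text{reject}\mid\theta)\ge1-\beta\quad\text{for all }\theta\in\Theta_1.\tag{7}$$

The minimax sample size $n(\alpha,\beta)$ is the infimum of such $n$. No convexity, symmetry or other structure is assumed for $\Theta_1$.

**Result 3.** *Let $\alpha,\beta,\alpha',\beta'\in(0,1)$ satisfy $\alpha'\le\alpha$ and $z_{\alpha'}+z_{\beta'}\ge z_\alpha+z_\beta>0$. Then, for every $\Theta_1$,*

$$n(\alpha',\beta')\le\left(\frac{z_{\alpha'}+z_{\beta'}}{z_\alpha+z_\beta}\right)^2n(\alpha,\beta).\tag{8}$$

*Equality holds when $\Theta_1$ is a single non-zero point.*

The conditions hold in particular when $\alpha+\beta<1$, $\alpha'\le\alpha$ and $\beta'\le\beta$. The one-sided $z$-test is thus the most expensive point null problem in which to reduce the errors.

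The proof in Appendix C has two steps. We first lower the level at a fixed sample size, by applying Result 2 to a least favorable prior. We then raise the power by increasing the sample size, using the convexity of the resulting acceptance region. Appendix C also shows that neither $\alpha'\le\alpha$ nor $z_{\alpha'}+z_{\beta'}\ge z_\alpha+z_\beta$ can be dropped.

## 5 Application

### 5.1 Calibrating a Bayes factor

Suppose that a multi-arm trial will be analyzed with a Bayes factor and must have a type I error of at most 2.5%. The prior may be order-constrained, heavy-tailed or sparse. If the trial has 80% power, Wald's inequality justifies the threshold $k=32$. By (5), it is enough that the trial has 80% power at

$$k=\exp\{(z_{0.025}^2-z_{0.2}^2)/2\}\approx4.8.$$

Table 2 lists further values. None can be improved, because point priors attain them.

**Table 2:** Largest type I error of a Bayes factor with the given threshold and power, over all priors, from equation (5). Entries are rounded. Wald's bound is in parentheses.

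| Power | $k=3$ | $k=10$ | $k=30$ |
|---|---|---|---|
| 50% | 6.9% (16.7%) | 1.59% (5.0%) | 0.46% (1.7%) |
| 80% | 4.4% (26.7%) | 1.06% (8.0%) | 0.31% (2.7%) |
| 90% | 2.5% (30.0%) | 0.62% (9.0%) | 0.18% (3.0%) |
| 95% | 1.3% (31.7%) | 0.34% (9.5%) | 0.10% (3.2%) |

### 5.2 Changing the significance level

Suppose that a design with level 5% and power 80% is available. Table 3 shows by how much its size must be multiplied, at most, to meet other requirements. The test itself may have to change.

The 70% increase quoted by Benjamin et al. (2018) is the value for a two-sided $z$-test. The table shows that no set of alternatives requires more than 89%.

**Table 3:** Largest possible ratio $n(\alpha',\beta')/n(0.05,0.2)$ for a point null, from equation (8). Entries are rounded.

| Power $1-\beta'$ | $\alpha'=0.05$ | $\alpha'=0.01$ | $\alpha'=0.005$ | $\alpha'=0.001$ |
|---|---|---|---|---|
| 80% | 1.00 | 1.62 | 1.89 | 2.50 |
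| 90% | 1.39 | 2.11 | 2.41 | 3.09 |
| 95% | 1.75 | 2.55 | 2.88 | 3.63 |

## 6 Extensions

### 6.1 Composite null hypotheses

Let the null be any non-empty set $\Theta_0$, and require the first inequality in (7) for all $\theta\in\Theta_0$. Optimal acceptance regions need no longer be convex, so a different argument is required.

**Result 4.** *Let $\alpha,\beta,\alpha',\beta'>0$ satisfy $\alpha+\alpha'+\beta+\beta'<1$. Then, for all $\Theta_0$ and $\Theta_1$,*

$$n(\alpha',\beta')\le\left(\frac{z_{\alpha'}+z_{\beta'}}{z_{\alpha+\alpha'}+z_{\beta+\beta'}}\right)^2n(\alpha,\beta).\tag{9}$$

The new test is explicit. Add artificial noise to the larger study until it is as noisy as the original one. Then reject if the original test rejects with sufficiently high probability over this noise. Appendix D gives the cutoff and the proof.

The factor in (9) differs from that in (8) only through its denominator. For fixed $\alpha,\beta$ with $\alpha+\beta<1$, the ratio of the two factors tends to one as $\alpha',\beta'\to0$. In particular,

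$$n(\delta,\delta)\le\{1+o(1)\}\,\frac{8\log(1/\delta)}{(z_\alpha+z_\beta)^2}\,n(\alpha,\beta)\qquad(\delta\to0),$$

uniformly over all pairs of hypotheses. By (1), the constant 8 is optimal. Starting from $\alpha=\beta=1/3$, the factor is about $10.8\log(1/\delta)$. A majority vote, whose error exponent is $\tfrac12\log(9/8)$ per repetition, needs about $17.0\log(1/\delta)$.

### 6.2 Infinite-dimensional parameters

Results 3 and 4 also hold in the Gaussian sequence model, where $\theta\in\ell^2$ and the observations $X_j\sim\mathrm N(\sqrt n\,\theta_j,1)$ are independent. They therefore cover nonparametric testing in white noise. This follows from the reduction to finite parameter sets in Appendix A.

## 7 Discussion

We determined the possible error probabilities of Bayes factors for a point null in the normal model, and the largest possible cost of stricter error rates in the corresponding minimax problem. In both cases a single alternative point is extremal. One power calculation thus gives guarantees at other error rates without further computation.

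The assumption of known covariance matters. For a one-sided $t$-test with fixed degrees of freedom, the likelihood ratio of the statistic is bounded. Hence $z_\alpha+z_\beta\to0$ as $\alpha\to0$, and Result 2 fails.

It also matters that Result 3 concerns power guaranteed over a set. Power averaged over a prior can grow arbitrarily slowly with $n$ if the prior has mass near the null.

Two questions remain open. We have not been able to prove or disprove the exact bound (8) for general composite nulls, for which we only have (9). We also do not know whether the two-sided $z$-test is the worst case among alternatives with $\Theta_1=-\Theta_1$. If so, the figure of 70% would be an upper bound for all such problems.

## Appendix A Tools

Let $\gamma$ be the standard normal distribution on $\mathbb R^d$. Besides the Neyman–Pearson lemma (Lehmann and Romano, 2005, Theorem 3.2.1), we use two classical inequalities.

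**Ehrhard's inequality** (Ehrhard, 1983). If $A,B$ are convex sets with $\gamma(A),\gamma(B)\in(0,1)$ and $0\le\lambda\le1$, then

$$\Phi^{-1}\{\gamma(\lambda A+(1-\lambda)B)\}\ge\lambda\,\Phi^{-1}\{\gamma(A)\}+(1-\lambda)\,\Phi^{-1}\{\gamma(B)\}.$$

**Gaussian isoperimetry** (Sudakov and Tsirelson, 1974; Borell, 1975). If $A$ is closed and $\gamma(A)\ge\Phi(u)$, then the set of points within distance $r\ge0$ of $A$ has measure at least $\Phi(u+r)$.

**Reduction to finite sets.** Fix $n$, and consider either the finite-dimensional or the sequence model. Every distribution $P_\theta$ has a density with respect to $P_0$. The tests form a weak-* compact subset of $L^\infty(P_0)$, and each constraint on a rejection probability defines a weak-* closed subset. By the finite intersection property, $(\alpha,\beta)$ is attainable for $(\Theta_0,\Theta_1)$ if and only if it is attainable for all finite subsets of them.

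For finitely many parameters, the projection of the data onto their span is sufficient. It is therefore enough to prove Results 3 and 4 for finite parameter sets in $\mathbb R^d$.

## Appendix B Error probabilities of the Bayes factor

We absorb $\sqrt n$ into $\theta$ and write $L(x)$ for the Bayes factor (2). The reduction to one dimension below is due to Paouris and Valettas (2018), and the use of a supporting line follows Gozlan et al. (2017). The additional step is to bound both error probabilities with the same line.

**Reduction to one dimension.** The function $L$ is the everywhere finite Laplace transform of the measure $e^{-\|\theta\|^2/2}\pi(\mathrm d\theta)$. Hence it is positive, real analytic and log-convex, and $\int L\,\mathrm d\gamma=1$. By uniqueness of Laplace transforms it is not constant. Its level sets are therefore null sets, and by convexity it is unbounded above.

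Let $m=\inf\log L$ and $G(y)=\gamma(\log L\le y)$. Then $G$ is continuous. It is strictly increasing on $(m,\infty)$, because $\{y<\log L<y'\}$ is open and non-empty for $m<y<y'$. Thus $G$ maps $(m,\infty)$ onto $(0,1)$.

The sets $K_y=\{\log L\le y\}$ are convex and satisfy

$$\lambda K_y+(1-\lambda)K_{y'}\subseteq K_{\lambda y+(1-\lambda)y'}.$$

By Ehrhard's inequality, $\Phi^{-1}\circ G$ is concave. Its inverse $\ell\colon\mathbb R\to(m,\infty)$ is consequently convex and strictly increasing. Under $H_0$, $\log L$ has the same distribution as $\ell(U)$ with $U$ standard normal.

Write $a=z_\alpha$ and $b=z_\beta$. Since $L$ is the density under $H_1$ with respect to $\gamma$, we have $k=e^{\ell(a)}$ and

$$\Phi(-b)=\int_{-\infty}^a e^{\ell(u)}\phi(u)\,\mathrm du,\qquad\Phi(b)=\int_a^\infty e^{\ell(u)}\phi(u)\,\mathrm du.\tag{10}$$

**Necessity in Result 1.** As $\ell$ is strictly increasing, (10) gives $\beta<k(1-\alpha)$ and $1-\beta>k\alpha$. These imply the lower bound in (4). They also give $\alpha\beta<(1-\alpha)(1-\beta)$, that is, $\alpha+\beta<1$.

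For the upper bound, let $\lambda$ be the slope of a supporting line of $\ell$ at $a$, and put $y=\lambda-a$. For all $u$,

$$e^{\ell(u)}\phi(u)\ge k\,e^{\lambda(u-a)}\phi(u)=k\,\phi(a)\,\frac{\phi(u-\lambda)}{\phi(y)}.$$

Define

$$M(x)=\frac{\Phi(x)}{\phi(x)}=\int_0^\infty e^{xt-t^2/2}\,\mathrm dt,$$

which is increasing in $x$. Inserting the lower bound into both integrals in (10) gives

$$\Phi(-b)\ge k\phi(a)M(-y),\qquad\Phi(b)\ge k\phi(a)M(y).$$

If $y\ge b$, the second inequality yields $\Phi(b)\ge k\phi(a)M(b)$. If $y\le b$, the first yields $\Phi(-b)\ge k\phi(a)M(-b)$. In either case,

$$k\,\phi(a)\le\phi(b).\tag{11}$$

**Sufficiency in Result 1.** Let $\alpha+\beta<1$, so that $D=a+b>0$. For $t\ge D$, put

$$w(t)=\frac{1-\alpha-\beta}{\Phi(a)-\Phi(a-t)}\in(0,1].$$

Take the prior with mass $w(t)$ at $(t,0,\dots,0)$ and the remaining mass at zero. Its Bayes factor is strictly increasing in $x_1$. At the threshold

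$$k(t)=1-w(t)+w(t)\,e^{ta-t^2/2},$$

it rejects exactly when $x_1\ge a$. The type I error is then $\alpha$, and the type II error is

$$\{1-w(t)\}\Phi(a)+w(t)\Phi(a-t)=\beta.$$

The function $k(t)$ is continuous. At $t=D$ we have $w(D)=1$ and $k(D)=\phi(b)/\phi(a)$, while $k(t)\to\beta/(1-\alpha)$ as $t\to\infty$. Every threshold allowed by (4) is therefore attained. By rotation invariance, the case $t=D$ covers all point priors. ∎

**Proof of Result 2.** Equation (10) defines $b$ as a continuously differentiable function of $a$. By (11),

$$\frac{\mathrm db}{\mathrm da}=-\frac{e^{\ell(a)}\phi(a)}{\phi(b)}\ge-1.$$

Thus $a+b$ is non-decreasing in $a$, and $a$ is increasing in $k$. ∎

## Appendix C Sample size for a point null

Write $a,b,a',b'$ for $z_\alpha,z_\beta,z_{\alpha'},z_{\beta'}$, and let $D=a+b$ and $s=(a'+b')/D\ge1$. Suppose that $(\alpha,\beta)$ is attainable with sample size $n$. We show that $(\alpha',\beta')$ is attainable with $s^2n$. Taking the infimum over $n$ then gives (8).

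By Appendix A, we may assume that $\Theta_1\subset\mathbb R^d$ is finite. It does not contain zero, because $\alpha+\beta<1$.

**Lowering the level.** At sample size $n$, consider the vectors of type II errors, indexed by $\Theta_1$, of all tests with level $\alpha'$. They form a compact convex set. The minimax theorem therefore provides a saddle point, consisting of a test $\psi^*$ and a prior $\pi^*$ on $\Theta_1$. The test $\psi^*$ is most powerful at level $\alpha'$ against the $\pi^*$-mixture, and its largest type II error equals its $\pi^*$-average.

By the Neyman–Pearson lemma, $\psi^*$ agrees almost everywhere with a threshold test for the Bayes factor of $\pi^*$. That Bayes factor is log-convex and has a continuous distribution. The acceptance region of $\psi^*$ can thus be taken to be a closed convex set $K$ with $\gamma(K)=\Phi(a')$.

Let $\Phi\{b^*(u)\}$ be the average power of this Bayes factor at level $\Phi(-u)$. Since $(\alpha,\beta)$ is attainable, the Neyman–Pearson lemma gives $b^*(a)\ge b$. As $a'\ge a$, Result 2 gives $b^*(a')\ge D-a'$. The saddle point property now yields

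$$\gamma(K-\sqrt n\,\theta)\le\Phi(a'-D)\qquad\text{for all }\theta\in\Theta_1.\tag{12}$$

**Raising the power.** By Ehrhard's inequality, $h(\mu)=\Phi^{-1}\{\gamma(K-\mu)\}$ is concave, a known consequence that is recorded, for example, by Fogarty (2026). We have $h(0)=a'$, and $h(\sqrt n\,\theta)\le a'-D$ by (12). Since $s\ge1$, concavity gives

$$h(s\sqrt n\,\theta)\le h(0)+s\{h(\sqrt n\,\theta)-h(0)\}\le a'-sD=-b'.$$

At sample size $s^2n$, the test with acceptance region $K$ thus has level $\alpha'$ and type II error at most $\beta'$ throughout $\Theta_1$. Equality in (8) for a single point follows from (1). ∎

**Neither condition can be dropped.** Take $d=1$ and $\Theta_1=\{-1,1\}$. The minimax test rejects when $|X|>z_{\alpha/2}$, and its power is continuous and strictly increasing in $n$.

For fixed $n$, the error probabilities of this test satisfy

$$\sqrt n-(z_{\alpha/2}-z_\alpha)\le z_\alpha+z_\beta<\sqrt n.$$

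The left side tends to $\sqrt n$ as $\alpha\to0$. Hence there are levels $\alpha<\alpha'$ such that the sum is strictly larger at $\alpha$ than at $\alpha'$. Choosing $\beta'$ with $z_{\alpha'}+z_{\beta'}=z_\alpha+z_\beta$ gives $n(\alpha',\beta')>n=n(\alpha,\beta)$. So (8) can fail when $\alpha'>\alpha$.

For fixed $\alpha$, the power is $\alpha+O(n)$ as $n\to0$. Thus $z_\alpha+z_\beta=O(n)$ and $n/(z_\alpha+z_\beta)^2\to\infty$. So (8) can also fail when $z_{\alpha'}+z_{\beta'}<z_\alpha+z_\beta$.

## Appendix D Sample size for a composite null

Let $a'=z_{\alpha'}$, $b'=z_{\beta'}$, $\bar a=z_{\alpha+\alpha'}$ and $\bar b=z_{\beta+\beta'}$. The assumption of Result 4 gives $0<\bar a+\bar b<a'+b'$. Put

$$\sigma=\frac{\bar a+\bar b}{a'+b'}\in(0,1),\qquad\tau=\sqrt{1-\sigma^2}.$$

Suppose that a test $\psi$ attains $(\alpha,\beta)$ with sample size $n$. With sample size $n/\sigma^2$, we can rescale the data to obtain $Y=\sqrt n\,\theta+\sigma Z$, where $Z\sim\gamma$.

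Define

$$q(y)=\int\psi(y+\tau w)\,\gamma(\mathrm dw),\qquad g(y)=\tau\,\Phi^{-1}\{q(y)\}.$$

Here $0<q<1$, because $\alpha+\beta<1$ prevents $\psi$ from being almost everywhere constant. The Neyman–Pearson lemma for $\mathrm N(y,\tau^2I)$ against $\mathrm N(y',\tau^2I)$ gives $g(y')\le g(y)+\|y'-y\|$. Hence $g$ is 1-Lipschitz, a property that goes back to Bakry and Ledoux (1996). Since $\sigma^2+\tau^2=1$, the expectation of $q(Y)$ is the rejection probability of $\psi$ at sample size $n$.

The new test rejects when $g(Y)>t$, where

$$t=\bar b-\sigma b'=-(\bar a-\sigma a').$$

Fix $\theta\in\Theta_1$, and suppose that $\Pr\{g(Y)\le t\}\ge\beta'=\Phi(-b')$. Gaussian isoperimetry and the Lipschitz property give

$$\Pr\{g(Y)\le t+\sigma r\}\ge\Phi(r-b')\qquad\text{for all }r\ge0.$$

Therefore $g(Y)$ is stochastically no larger than $t+\sigma\max(U+b',0)$, with $U$ standard normal. It follows that

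$$
\begin{aligned}
1-\beta\le\mathrm E\,\Phi\left\{\frac{g(Y)}{\tau}\right\}
&\le\mathrm E\,\Phi\left\{\frac{t+\sigma\max(U+b',0)}{\tau}\right\}\\
&<\mathrm E\,\Phi\left\{\frac{t+\sigma(U+b')}{\tau}\right\}+\Pr(U<-b')\\
&=\Phi(t+\sigma b')+\beta'=1-\beta.
\end{aligned}
$$

The strict inequality holds because the two integrands agree when $U\ge-b'$ and otherwise differ by less than one. This contradiction shows that the type II error is below $\beta'$.

For $\theta\in\Theta_0$, apply the same argument to the test $1-\psi$. This replaces $g$ by $-g$ and $(\beta,\beta')$ by $(\alpha,\alpha')$, and gives

$$\Pr\{-g(Y)\le\bar a-\sigma a'\}<\alpha'.$$

The event in this probability is $\{g(Y)\ge t\}$, so the type I error is below $\alpha'$. Hence $(\alpha',\beta')$ is attainable with sample size $n/\sigma^2$, which proves (9). ∎
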